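\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\cP}{\mathcal P}
\newcommand{\EPP}{Erd\H os-P\'osa property}
\newcommand{\claim}[1]{\begin{minipage}[c]{0.8\textwidth}\em #1\end{minipage}}

\title{A short proof of the edge-Erd\H os-P\'osa property\\ for $K_4$-subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn and Heinlein showed that, in a graph without $k$ edge-disjoint
$K_4$-subdivisions, some $O(k^8\log k)$ edges meet all $K_4$-subdivisions.
We give a short proof, which also lowers the bound to $O(k^3\log k)$.
\end{abstract}

\section{Introduction}

A graph without $k$ disjoint cycles can be turned into a forest by deleting
$O(k\log k)$ vertices. After this theorem of Erd\H os and P\'osa~\cite{EP65},
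a family of graphs is said to have the \emph{\EPP} if, in every graph, the
number of vertices needed to meet all subgraphs from the family is bounded by a
function of the largest number of disjoint such subgraphs. Robertson and
Seymour~\cite{RS86} proved that the graphs with an $H$-minor have the property
precisely when $H$ is planar. For $H=K_4$ the bound is the same as for cycles;
this is the smallest case of a theorem on wheel minors.

\begin{theorem}[Aboulker et al.~\cite{AFHJRS18}]\label{vertexthm}
If a graph $G$ has no $k$ disjoint $K_4$-subdivisions, then some set of
$O(k\log k)$ vertices meets all $K_4$-subdivisions in $G$.
\end{theorem}

For the \emph{edge-\EPP} one packs edge-disjoint subgraphs and deletes edges.
Bruhn and Heinlein~\cite{BH18} established it for $K_4$-subdivisions, with a
bound of $O(k^8\log k)$. We reprove their theorem in a stronger form.

\begin{theorem}\label{mainthm}
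If a graph $G$ has no $k$ edge-disjoint $K_4$-subdivisions, then some set of
$O(k^3\log k)$ edges meets all $K_4$-subdivisions in $G$.
\end{theorem}

Like Bruhn and Heinlein, we use Theorem~\ref{vertexthm} to pass to a graph $G$
in which one vertex $x$ lies in all $K_4$-subdivisions. They go on to study the
blocks of $G-x$, nested ear decompositions of these blocks, and fifteen basic
ways in which a $K_4$-subdivision may intersect a part of a block. None of this
is needed here. We assemble $G$ along separations of order at most three, and
use that a $K_4$-subdivision has no two edge-disjoint cycles. On one side of
such a separation it is therefore only a subdivided star. This allows us to
replace that side by at most three bundles of parallel edges, and to add the
bundles one at a time. What remains is a problem with two terminals, for which
Menger's theorem suffices.

\bigskip

Besides the first step, two further ideas come from~\cite{BH18}. One is to
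either hit or pack each possible trace of a $K_4$-subdivision on one side of a
separation. The other is to complete many edge-disjoint paths to
$K_4$-subdivisions by adding local pieces, each of which spoils only a few of
the paths. The two cases in Sections~\ref{manysec} and~\ref{fewsec} are
relatives of the ladders and fans of that article. We do not use any of its
results, however. The balanced recursion in Lemma~\ref{apexlem} is a standard
device for vertex hitting sets; see for instance~\cite{CC13}.

The edge-property is also known for long cycles~\cite{BHJ19}, for
$\theta_r$-minors~\cite{RST16}, and for subdivisions of the house graph and of
the ladder with three rungs~\cite{SU20}. It fails for subdivisions of long
ladders and of subcubic trees of large pathwidth~\cite{BHJ18,SU20}.

\section{Preliminaries}

Graphs are finite and loopless, and may have parallel edges. Notation follows
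Diestel~\cite{Die}. In particular, an $A$--$B$-path meets $A$ only in its first
vertex and $B$ only in its last. As $K_4$ is cubic, every graph with a
$K_4$-minor contains a $K_4$-subdivision.

A \emph{hitting set} of $G$ is a set of edges that meets all $K_4$-subdivisions
in $G$. We write $\tau(G)$ for the least size of a hitting set, and $\nu(G)$ for
the largest number of edge-disjoint $K_4$-subdivisions in $G$. Throughout, $k$
is a positive integer.

\subsection{Series-parallel graphs}

We call any graph without a $K_4$-subdivision \emph{series-parallel}. Such a
graph has treewidth at most~$2$ (see \cite[Chapter~12]{Die}) and branchwidth at
most~$2$ (see \cite[(4.2)]{RS91}). We need these classical facts in the
following form.

\begin{lemma}\label{splem}
Let $H$ be a series-parallel graph.
\begin{enumerate}[\rm (i)]
\item If a family of connected subgraphs of $H$ has no three disjoint members,
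then some set of at most six vertices meets all its members.
\item If $H$ has at least two edges, then there is a tree with all degrees $1$
or $3$ whose leaves are the edges of $H$, such that for every edge $f$ of the
tree at most two vertices of $H$ are incident with edges on both sides of $f$.
\end{enumerate}
\end{lemma}

Statement~(ii) is the definition of branchwidth at most~$2$. Statement~(i) holds
because, by \cite[(8.7)]{RS86}, in any tree-decomposition of $H$ some two bags
together meet all members of the family.

\subsection{Linking a vertex to a set}

Let $L$ be a non-empty vertex set and $y\notin L$ a vertex. A subgraph
\emph{links $y$ to $L$} if for each $v\in L$ it contains a $y$--$L$-path that
ends in $v$. These paths may overlap.

\begin{lemma}\label{linklem}
Let $G$ be a graph, let $\emptyset\neq L\subseteq V(G)$ and $y\in V(G)\sm L$.
Then $G$ has $k$ edge-disjoint subgraphs that link $y$ to $L$, each of them a
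union of $|L|$ many $y$--$L$-paths, or fewer than $k|L|$ edges meet all
subgraphs that link $y$ to $L$.
\end{lemma}
\begin{proof}
Replace every edge by two opposite arcs of capacity~$1$, and delete the arcs with
tail in $L$. Add a sink, and an arc of capacity $k$ from each vertex of $L$ to
the sink. If there is a flow of value $k|L|$ from $y$ to the sink, choose one that
is integral and has no directed cycles. It yields $k|L|$ edge-disjoint
$y$--$L$-paths, of which $k$ end in each vertex of $L$, and we group these into
$k$ subgraphs.

Otherwise there is a cut of capacity less than $k|L|$. For some $v\in L$ the cut
does not contain the arc from $v$ to the sink. The edges of $G$ that correspond
to arcs of the cut then meet every $y$--$L$-path that ends in $v$.
\end{proof}

\section{Two reductions}

We derive Theorem~\ref{mainthm} from the first of the following lemmas, and the
first from the second. The second is proved in
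Sections~\ref{diamondsec}--\ref{fewsec}.

\begin{lemma}\label{gluelem}
Let $G$ be the union of two edge-disjoint graphs $G_1,G_2$ with at most three
common vertices. If $\nu(G)<k$, then
$\tau(G)\le\tau(G_1)+\tau(G_2)+2700k^2$.
\end{lemma}

\begin{lemma}\label{bundlelem}
Let $E$ be a set of edges of $G$ that all join the same two vertices $s,t$.
If $\nu(G)<k$, then $\tau(G)\le\tau(G-E)+30k^2$.
\end{lemma}

\subsection{Reduction to a separation of order three}

\begin{lemma}\label{apexlem}
If $G$ has a vertex $x$ such that $G-x$ is series-parallel, then
$\tau(G)\le 43200\,\nu(G)^2$.
\end{lemma}
\begin{proof}
We use induction on $n=\nu(G)$, the case $n=0$ being trivial. Let $n\ge1$.
Splitting $x$ into vertices of degree~$1$ gives a series-parallel graph with the
same edge set as $G$. Take a tree for this graph as in Lemma~\ref{splem}~(ii).
Every edge $f$ of the tree divides $G$ into two edge-disjoint subgraphs that
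share $x$ and at most two other vertices. One of the two satisfies
$\nu\le n/2$, and we direct $f$ away from such a side. If $f$ is incident with a
leaf, we direct it away from the leaf.

Some node of the tree has no outgoing edge, and this node is not a leaf. Its three
branches divide $G$ into edge-disjoint subgraphs $G_1,G_2,G_3$, each of which
contains $x$ and shares at most three vertices with the union of the other two.
The numbers $n_i=\nu(G_i)$ are at most $n/2$ and have sum at most $n$, so that
$n_1^2+n_2^2+n_3^2\le n^2/2$. Two applications of Lemma~\ref{gluelem} with $k=2n$,
and induction, give
\[
\tau(G)\le\sum_{i=1}^3\tau(G_i)+2\cdot2700(2n)^2
\le 43200\cdot\frac{n^2}{2}+21600n^2=43200n^2.\qedhere
\]
\end{proof}

The next argument is the reduction to a single vertex
from~\cite[Section~3.1]{BH18}.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $G'$ be a subgraph of $G$ and $x\in V(G')$. If $F$ is a smallest hitting set
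of $G'-x$, then Lemma~\ref{apexlem} applies to $G'-F$. Hence
$\tau(G')\le\tau(G'-x)+43200k^2$.

By Theorem~\ref{vertexthm}, there is a set $X$ of $O(k\log k)$ vertices with
$\tau(G-X)=0$. Putting the vertices of $X$ back one by one, we obtain
$\tau(G)\le43200k^2|X|=O(k^3\log k)$.
\end{proof}

\subsection{Reduction to a bundle of parallel edges}

\begin{proof}[Proof of Lemma~\ref{gluelem}]
After deleting smallest hitting sets of $G_1$ and $G_2$, we may assume that both
graphs are series-parallel. Put $Z=V(G_1)\cap V(G_2)$. For a $K_4$-subdivision
$K\subseteq G$, let $K^i$ consist of the edges of $K$ in $G_i$ and their
endvertices. Neither $K^1$ nor $K^2$ is empty. As any two cycles in $K$ share an
edge, one of $K^1,K^2$ is a forest. By symmetry, it is enough to find $1350k^2$
edges that meet every $K$ for which $K^1$ is a forest. We only consider such $K$
from now on.

All leaves of $K^1$ lie in $Z$. Since $|Z|\le3$, the forest $K^1$ is thus a path
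with both ends in $Z$, or a \emph{claw}: a tree in $G_1$ that has three leaves,
namely the vertices of $Z$. For every claw $J$, the graph $J-Z$ is connected.
Three claws that are pairwise disjoint outside $Z$ would form a subdivision of
$K_{3,3}$, which is not series-parallel. By Lemma~\ref{splem}~(i) for $G_1-Z$,
there is a set $Y\subseteq V(G_1)\sm Z$ of size at most~$6$ that meets all claws.
If there are no claws, we take $Y=\emptyset$.

A \emph{type} is a pair $(y,L)$ such that $y\in Z$ and
$\emptyset\ne L\subseteq Z\sm\{y\}$, or such that $y\in Y$ and $L=Z$. There are at
most $9+6=15$ types. The \emph{star} of $(y,L)$ consists of a new edge $yv$ for
each $v\in L$. We say that $K$ \emph{has type} $(y,L)$ if
\begin{enumerate}[\rm (a)]
\item $K^1$ links $y$ to $L$ and avoids $Z\sm(L\cup\{y\})$; and
\item the union of $K^2$ and the star of $(y,L)$ is a $K_4$-subdivision.
\end{enumerate}
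Every $K$ has a type. Indeed, if $K^1$ is a claw, take $y\in Y\cap V(K^1)$ and
$L=Z$. If $K^1$ is a path with an inner vertex in $Z$, let $y$ be that vertex and
$L$ the set of the two ends. If $K^1$ is any other path, let $y$ be one end and
let $L$ consist of the other. It thus suffices to show that
\begin{equation}\label{onetype}
\claim{for each type $(y,L)$, some set of at most $90k^2$ edges meets every $K$
of that type.}
\end{equation}

Apply Lemma~\ref{linklem} to $y$ and $L$ in $G_1-(Z\sm(L\cup\{y\}))$. If we obtain
a set of fewer than $3k$ edges, we are done by~(a). So assume that we obtain
edge-disjoint subgraphs $J_1,\ldots,J_k$. Each $J_h-L$ is connected, contains $y$,
has an edge to every vertex of $L$, and meets $G_2$ at most in $y$.

Form $G^*$ from $G_2$ by adding $90k^2+1$ parallel copies of each edge of the star.
A $K_4$-subdivision $M\subseteq G^*$ uses at most one copy of each of these edges.
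By contracting $J_h-L$ onto $y$, we see that $M$ is a minor of
$(M\cap G_2)\cup J_h$, for every $h$. Consequently, $k$ edge-disjoint
$K_4$-subdivisions in $G^*$, each combined with its own $J_h$, would give $k$
edge-disjoint $K_4$-subdivisions in $G$. Hence $\nu(G^*)<k$.

Now at most three applications of Lemma~\ref{bundlelem} yield
$\tau(G^*)\le\tau(G_2)+90k^2=90k^2$. A smallest hitting set $F$ of $G^*$ therefore
misses a copy of each edge of the star. By~(b), the set $F\cap E(G_2)$ meets
$K^2$ whenever $K$ has type $(y,L)$. This proves~\eqref{onetype}.
\end{proof}

\section{Diamonds and their waists}\label{diamondsec}

Only Lemma~\ref{bundlelem} is left to prove, and we fix $G$, $E$, $s$, $t$ and $k$
as in its statement. After deleting a smallest hitting set of $G-E$, our task is
to show $\tau(G)\le30k^2$ when $G-E$ is series-parallel. Then $E$ itself is a
hitting set. We may thus assume that
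\begin{equation}\label{setting}
\claim{$H=G-E$ is series-parallel, $|E|\ge k$ and $\nu(G)<k$.}
\end{equation}
From here on, all paths are paths in $H$.

Let $R$ be a set of two vertices such that $s$ and $t$ lie in distinct components
of $H-R$. We denote the vertex sets of these components by $S_R$ and $T_R$,
respectively. Apart from its last vertex, an $s$--$R$-path lies in $S_R$, and a
$t$--$R$-path lies in $T_R$. A \emph{rung} of $R$ is a path between the two
vertices of $R$ that avoids $S_R\cup T_R$.

An \emph{$R$-diamond} is a subgraph of $H$ that links $s$ to $R$, links $t$ to
$R$, and contains a rung of $R$. If there is an $R$-diamond, we call $R$ a
\emph{waist}. A \emph{diamond} is an $R$-diamond for some $R$. Directly from the
definition we get that
\begin{equation}\label{avoid}
\claim{for each $v\in R$, every $R$-diamond contains an $s$--$t$-path that
avoids~$v$.}
\end{equation}

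\begin{lemma}\label{diamondlem}$\,$
\begin{enumerate}[\rm (i)]
\item There are no $k$ edge-disjoint diamonds.
\item Every $K_4$-subdivision in $G$ contains a diamond.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Add an edge of $E$ to an $R$-diamond. Contract the parts in $S_R$ of its two
$s$--$R$-paths onto $s$, do the same for $t$, and shorten the rung to one edge.
This shows that there is a $K_4$-minor. Thus (i) follows from~\eqref{setting}.

(ii) A $K_4$-subdivision $K$ contains exactly one edge $e\in E$. Let $s',t'$ be
the branch vertices at the ends of the subdivided edge through $e$, named so that
$s',s,t,t'$ appear on it in this order (possibly $s'=s$ or $t'=t$). Let $R$
consist of the other two branch vertices. These are joined by three internally
disjoint paths in $K-e$: one through $s'$, one through $t'$, and a subdivided
edge~$Q$. No component of $H-R$ meets two of these paths, since a shortest path in
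$H-R$ between two of the three would complete them to a $K_4$-subdivision in $H$.
As $s$ lies in the component of $s'$, and $t$ in that of $t'$, the set $R$
separates $s$ from $t$ in $H$, and $Q$ is a rung of $R$. So $K-e$ is an
$R$-diamond.
\end{proof}

We therefore have to meet all diamonds with $30k^2$ edges. The only structure we
need is that the waists are lined up between $s$ and $t$.

\begin{lemma}\label{orderlem}
There is a linear order $<$ on the waists such that $R<R'$ implies
\[
R\sm R'\subseteq S_{R'},\qquad R'\sm R\subseteq T_R,\qquad
S_R\subseteq S_{R'}\qquad\text{and}\qquad T_{R'}\subseteq T_R.
\]
Moreover, rungs of distinct waists are edge-disjoint.
\end{lemma}
\begin{proof}
Let $R,R'$ be distinct waists. The two vertices of $R$ are joined by three
internally disjoint paths: one through $S_R$, one through $T_R$, and a rung. Hence
$R\sm R'$ lies in a single component of $H-R'$. Likewise, $R'\sm R$ lies in a
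single component of $H-R$.

By~\eqref{avoid}, some $s$--$t$-path $P$ avoids $R\cap R'$. We may assume that
its first vertex in $R\cup R'$ belongs to $R$. That vertex lies in $S_{R'}$, and
so $R\sm R'\subseteq S_{R'}$. The last vertex of $P$ in $R\cup R'$ cannot belong
to $R$, as it would then lie in $T_{R'}$. It thus belongs to $R'$ and lies in
$T_R$, and so $R'\sm R\subseteq T_R$. It follows that $S_R$ avoids $R'$ and that
$T_{R'}$ avoids $R$, whence $S_R\subsetneq S_{R'}$ and $T_{R'}\subsetneq T_R$.
Ordering the waists by inclusion of the sets $S_R$ gives the desired order.

Finally, let $R<R'$, and let $Q$ be a rung of $R'$. Then $Q$ avoids
$R\sm R'\subseteq S_{R'}$, so it meets $R$ at most in one endvertex. Thus $Q-R$ is
connected, and as it contains $R'\sm R$, it lies in $T_R$. Every edge of $Q$
therefore has an end in $T_R$, and cannot lie in a rung of $R$.
\end{proof}

We will use the four inclusions of Lemma~\ref{orderlem} without further reference.

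\section{Many disjoint waists}\label{manysec}

Three disjoint waists provide a local piece that turns every $s$--$t$-path into a
diamond.

\begin{lemma}\label{locallem}
Let $A<R<B$ be pairwise disjoint waists, and let $\cP$ be a set of edge-disjoint
$s$--$t$-paths. Then $H$ has a connected subgraph $W$ such that
\begin{enumerate}[\rm (i)]
\item $W$ contains $R$ and avoids $S_A\cup T_B$;
\item $W$ shares edges with at most $11$ paths in $\cP$; and
\item $W\cup P$ is an $R$-diamond for every $s$--$t$-path $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{cheaprung}
\claim{every waist $C$ has a rung that shares edges with at most one path
in~$\cP$.}
\end{equation}
Take any rung of $C$, and assume that one of its edges $e$ lies on some
$P\in\cP$. As $e$ has no end in $S_C\cup T_C$, the path $P$ visits $C$ both before
and after traversing~$e$. Its subpath between these visits is a rung as required.

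Now let $R=\{v,w\}$. By a \emph{connector from $v$ to $A$} we mean a $v$--$A$-path
in $H-w$. There is such a connector $Q$, because $H-w$ contains a $v$--$s$-path
and $v\in T_A$. A connector lies in $T_A\cup A$, and since $A\subseteq S_R$, it
also lies in $S_R\cup\{v\}$. Hence
\begin{equation}\label{connector}
\claim{every connector from $v$ to $A$ avoids $S_A\cup T_R$.}
\end{equation}
We claim that
\begin{equation}\label{cheapconnector}
\claim{some connector from $v$ to $A$ shares edges with at most two paths
in~$\cP$.}
\end{equation}
Call the components of the graphs $P-w$, for $P\in\cP$, \emph{segments}. Each
segment contains $s$ or $t$. By~\eqref{connector}, a segment that meets $Q$ has to
leave $S_A$ in the first case and $T_R$ in the second. It therefore meets $A$ or
contains $v$. Let $U$ consist of $v$ and the vertices of all segments that contain
$v$, and let $U'$ consist of $A$ and the vertices of all segments that meet $A$.
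Then $Q$ contains a $U$--$U'$-path $Q'$, possibly a single vertex. No edge of $Q'$
has both ends in $U$ or both ends in $U'$, so $Q'$ is edge-disjoint from all paths
in $\cP$. Together with at most two segments, $Q'$ forms a connected subgraph of
$H-w$ that contains $v$ and meets $A$. Any $v$--$A$-path in this subgraph
proves~\eqref{cheapconnector}.

The same holds with $v$ and $w$ exchanged and, by the symmetry between $s$ and
$t$, for connectors to $B$; these avoid $S_R\cup T_B$. Let $W$ be the union of
rungs of $A$, $R$ and $B$ as in~\eqref{cheaprung} and of four connectors as
in~\eqref{cheapconnector}, one from each of $v,w$ to each of $A,B$. Then $W$ is
connected and satisfies~(i), and (ii) holds as $3+4\cdot2=11$.

For~(iii), consider the subpath of $P$ from $s$ to its first vertex in $A$,
together with the rung of $A$. This is a connected graph that contains $s$ and $A$
and avoids $R\subseteq T_A$. With the two connectors to $A$, it links $s$ to $R$.
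In the same way, $W\cup P$ links $t$ to $R$. It also contains a rung of $R$.
\end{proof}

\begin{lemma}\label{manylem}
If there are $3k$ pairwise disjoint waists, then fewer than $12k$ edges meet all
diamonds.
\end{lemma}
\begin{proof}
Suppose not. As every diamond contains an $s$--$t$-path, Menger's theorem gives a
set $\cP$ of $12k$ edge-disjoint $s$--$t$-paths. List the $3k$ waists as
$A_1<R_1<B_1<\ldots<A_k<R_k<B_k$, and let $W_i$ be the graph that
Lemma~\ref{locallem} yields for $A_i,R_i,B_i$ and $\cP$.

For $i<j$, the connected graph $W_j$ avoids $B_i\subseteq S_{A_j}$ and contains
$R_j\subseteq T_{B_i}$. It thus lies in $T_{B_i}$, which $W_i$ avoids. So
$W_1,\ldots,W_k$ are pairwise disjoint. There are $12k-11k=k$ paths
$P_1,\ldots,P_k$ in $\cP$ that share no edge with any $W_i$. The graphs
$W_i\cup P_i$ are then $k$ edge-disjoint diamonds, contrary to
Lemma~\ref{diamondlem}~(i).
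\end{proof}

\section{Few disjoint waists}\label{fewsec}

If Lemma~\ref{manylem} does not apply, then a few vertices meet all waists. We
treat these vertices separately.

\begin{lemma}\label{fewlem}
For every vertex $z$, some set of at most $5k$ edges meets all $R$-diamonds with
$z\in R$.
\end{lemma}
\begin{proof}
Let $R_1<\ldots<R_m$ be the waists that contain $z$, where we may assume $m\ge1$.
Write $R_i=\{z,q_i\}$, $S_i=S_{R_i}$ and $T_i=T_{R_i}$. Observe that
\begin{equation}\label{through}
\claim{every $s$--$t$-path in $H-z$ passes through $q_1,\ldots,q_m$ in this order.
It lies in $S_i$ before $q_i$, and in $T_i$ after $q_i$.}
\end{equation}
By~\eqref{avoid}, we are done if fewer than $k$ edges meet all these paths. By
Menger's theorem, we may thus assume that $H-z$ contains $k$ edge-disjoint
$s$--$t$-paths $P_1,\ldots,P_k$. Next,
\begin{equation}\label{monotone}
\claim{for $i\le j$, every $R_i$-diamond links $s$ to $R_j$, and every
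$R_j$-diamond links $t$ to $R_i$.}
\end{equation}
Indeed, an $R_i$-diamond contains an $s$--$z$-path within
$S_i\cup\{z\}\subseteq S_j\cup\{z\}$, and by~\eqref{avoid} and~\eqref{through} it
contains an $s$--$q_j$-path that avoids $z$. The other half is symmetric.

Let $a$ be the least index such that there are $k$ edge-disjoint subgraphs
$X_1,\ldots,X_k$ that link $s$ to $R_a$, and put $a=m+1$ if there is no such index.
Let $b$ be the largest index such that there are $k$ edge-disjoint subgraphs
$Y_1,\ldots,Y_k$ that link $t$ to $R_b$, and put $b=0$ if there is none. We take
each $X_h$ to be the union of two $s$--$R_a$-paths, and each $Y_h$ to be the union
of two $t$--$R_b$-paths.

If $a>1$, then Lemma~\ref{linklem} yields fewer than $2k$ edges that meet all
subgraphs of $H$ linking $s$ to $R_{a-1}$. By~\eqref{monotone}, they meet all
$R_i$-diamonds with $i<a$. Similarly, fewer than $2k$ edges meet all $R_i$-diamonds
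with $i>b$. So it remains to show that
\begin{equation}\label{fewrungs}
\claim{if $a\le b$, then fewer than $k$ edges meet all rungs of
$R_a,\ldots,R_b$.}
\end{equation}

Suppose that this is false. The rungs of $R_i$ are the $z$--$q_i$-paths in
$H-(S_i\cup T_i)$, and rungs of distinct waists are edge-disjoint by
Lemma~\ref{orderlem}. Applying Menger's theorem for each $i$, we find altogether
$k$ edge-disjoint paths $Q_1,\ldots,Q_k$, each a rung of one of $R_a,\ldots,R_b$.
For $h=1,\ldots,k$ put
\[
D_h=X_h\cup q_aP_hq_b\cup Y_h\cup Q_h.
\]

Let $Q_h$ be a rung of $R_i$, so that $S_a\subseteq S_i$ and $T_b\subseteq T_i$.
The graph $D_h$ contains an $s$--$t$-path that avoids $z$ and hence passes through
$q_i$. It also contains an $s$--$z$-path within $S_i\cup\{z\}$ and a $t$--$z$-path
within $T_i\cup\{z\}$. Thus $D_h$ is an $R_i$-diamond.

Every edge of $X_1,\ldots,X_k$ has an end in $S_a$, and every edge of
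$Y_1,\ldots,Y_k$ has an end in $T_b\subseteq T_a$. No edge of $H$ does both. The
paths $q_aP_hq_b$ and the rungs $Q_h$ all avoid $S_a\cup T_b$. Finally,
by~\eqref{through}, every edge of $P_1,\ldots,P_k$ has an end in $S_i\cup T_i$ for
each $i$, and so lies in none of $Q_1,\ldots,Q_k$. The diamonds $D_1,\ldots,D_k$
are therefore edge-disjoint. This contradicts Lemma~\ref{diamondlem}~(i), and
proves~\eqref{fewrungs}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bundlelem}]
By Lemma~\ref{diamondlem}~(ii), it suffices to meet all diamonds with $30k^2$
edges. Take a maximal set of pairwise disjoint waists. If it has at least $3k$
members, apply Lemma~\ref{manylem}. Otherwise their union has fewer than $6k$
vertices and meets every waist. Lemma~\ref{fewlem}, applied to each of these
vertices, gives at most $6k\cdot5k=30k^2$ edges that meet all diamonds.
\end{proof}

With this, Theorem~\ref{mainthm} is proved.

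\section{Size of the hitting set}

Our bound has two sources: the vertex set of Theorem~\ref{vertexthm} contributes
$k\log k$, and Lemma~\ref{bundlelem} contributes $k^2$. The steps in between lose
only constant factors, which we have not tried to optimise. As explained
in~\cite{BH18}, cubic graphs of logarithmic girth and linear treewidth show that
$\Omega(k\log k)$ edges may be necessary. We do not know the true order of
magnitude.

\begin{thebibliography}{99}

\bibitem{AFHJRS18}
P.~Aboulker, S.~Fiorini, T.~Huynh, G.~Joret, J.-F.~Raymond and I.~Sau,
\emph{A tight Erd\H os-P\'osa function for wheel minors},
SIAM J.\ Discrete Math.\ \textbf{32} (2018); arXiv:1710.06282.

\bibitem{BH18}
H.~Bruhn and M.~Heinlein,
\emph{$K_4$-subdivisions have the edge-Erd\H os-P\'osa property},
arXiv:1808.10380.

\bibitem{BHJ19}
H.~Bruhn, M.~Heinlein and F.~Joos,
\emph{Long cycles have the edge-Erd\H os-P\'osa property}, arXiv:1607.01903.

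\bibitem{BHJ18}
H.~Bruhn, M.~Heinlein and F.~Joos,
\emph{The edge-Erd\H os-P\'osa property}, arXiv:1809.11038.

\bibitem{CC13}
C.~Chekuri and J.~Chuzhoy,
\emph{Large-treewidth graph decompositions and applications},
Proceedings of STOC 2013, 291--300.

\bibitem{Die}
R.~Diestel, \emph{Graph theory}, 4th ed., Springer, 2010.

\bibitem{EP65}
P.~Erd\H os and L.~P\'osa,
\emph{On independent circuits contained in a graph},
Canad.\ J.\ Math.\ \textbf{17} (1965), 347--352.

\bibitem{RST16}
J.-F.~Raymond, I.~Sau and D.~M.~Thilikos,
\emph{An edge variant of the Erd\H os-P\'osa property},
Discrete Math.\ \textbf{339} (2016), 2027--2035.

\bibitem{RS86}
N.~Robertson and P.~D.~Seymour,
\emph{Graph minors. V. Excluding a planar graph},
J.\ Combin.\ Theory Ser.~B \textbf{41} (1986), 92--114.

\bibitem{RS91}
N.~Robertson and P.~D.~Seymour,
\emph{Graph minors. X. Obstructions to tree-decomposition},
J.\ Combin.\ Theory Ser.~B \textbf{52} (1991), 153--190.

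\bibitem{SU20}
R.~Steck and A.~Ulmer,
\emph{On the edge-Erd\H os-P\'osa property of ladders}, arXiv:2003.03236.

\end{thebibliography}

\end{document}
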